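\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{algorithm}
\usepackage{algpseudocode}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\be}{\bar{\epsilon}}

\begin{document}
\title{A Short Proof of the Feedback Capacity of the $(1,\infty)$-RLL Input-Constrained Erasure Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The binary erasure channel is studied when feedback is available and two ones may not be sent in a row. Sabag, Permuter and Kashyap showed that its capacity at erasure probability $\epsilon$ is $C=\max_{0\le q\le \frac12}\frac{H_b(q)}{q+\frac{1}{1-\epsilon}}$, and that a zero-error scheme attains it. We deduce both directions of their theorem from one identity. Each output sequence is given a weight, and the identity shows that the weight after $n$ channel uses is about $2^{-nC}$, whatever the encoder does. For each erasure pattern the weights sum to one, which gives the converse. In an explicit coding scheme, the weight is the relative length of an interval that contains the message, which gives achievability. The proof needs no multi-letter capacity formula, dynamic program, stationary distribution or rounding correction. It also yields a strong converse, even for an encoder that knows whether its current symbol will be erased.
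\end{abstract}

\section{Introduction}\label{sec:intro}
The capacity of a discrete memoryless channel is the same with and without feedback \cite{Shannon56}. This can fail once the input must obey a runlength limited (RLL) constraint, and the feedback capacity is then usually approached through a multi-letter formula for channels with memory \cite{Trapdoor}. A basic example is the binary erasure channel (BEC) under the $(1,\infty)$-RLL constraint, which forbids two adjacent ones. Its feedback capacity was found by Sabag, Permuter and Kashyap \cite{SPK}.

Three routes to their result are known to us. The first, in \cite{SPK}, turns the multi-letter formula into a dynamic program and solves its Bellman equation. The second, due to Sabag, Permuter and Pfister \cite{SPP}, evaluates two general $Q$-graph bounds. The evaluation is short, but the bounds themselves rest on the multi-letter formula and on the analysis of a coupled Markov chain. Rameshwar and Kashyap \cite{RK} combined the $Q$-graph upper bound with a coding scheme to treat all $(d,\infty)$ constraints.

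The third route is the most elementary, and the closest to ours. It appears in \cite{SPK} and was extended to $(0,k)$ constraints by Peled, Sabag and Permuter \cite{PSP}. The converse reveals the current erasure to the encoder and bounds an entropy rate through the stationary distribution of a Markov chain. Achievability uses a list of candidate messages, which are re-spaced on the unit interval whenever the list shrinks. The rate of this scheme is found by a separate calculation. Since a finite list cannot be split in an exact proportion, that calculation also needs correction terms and a second code for the last few bits \cite[Appendix C]{SPK}.

Here a single calculation serves both directions. We assign a weight to the output sequence and give an exact expression for its logarithm, valid for every encoder. We then use a scheme in which the messages are never moved, so that the decoder's uncertainty is an interval whose length is proportional to the weight. The converse becomes a count of sequences, and the scheme needs no rate calculation of its own.

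Several ingredients come from earlier work. Conditioned on the erasures, the weight is one of the memory-one test distributions that Thangaraj \cite{Thangaraj} used for the channel without feedback, and its two states are those of the $Q$-graph in the converse of \cite{SPP}. Tuning a test distribution so that all inputs score alike is also the method of \cite{Thangaraj}; see \cite{HSAP} for duality bounds with feedback. Counting combined with Chebyshev's inequality goes back to Wolfowitz \cite{Wolfowitz}, and fixing the erasure pattern is standard for the BEC \cite{PPV}. The scheme is a form of arithmetic coding for constrained channels \cite{SG} and of Horstein's feedback method \cite{Horstein}. Switching between disjoint labellings after an erasure is the idea of \cite{SPK}, and labellings at opposite ends of the interval appear in \cite{PSP}. Our contribution is the identity of Lemma \ref{lemma:identity} and its use for both directions at once.

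Section \ref{sec:definition} fixes the model, and Section \ref{sec:main} lists the results. The weight is studied in Section \ref{sec:weight}. It is applied to achievability in Section \ref{sec:scheme} and to the converse in Section \ref{sec:converse}, and Section \ref{sec:conclusions} contains closing remarks.

\section{Notation and Problem Definition}\label{sec:definition}
Logarithms are to base $2$. We write $Y^n=(Y_1,\dots,Y_n)$, $\bar\alpha=1-\alpha$ and $H_b(\alpha)=-\alpha\log\alpha-\bar\alpha\log\bar\alpha$. The indicator of an event is $\ind{\cdot}$, and the length of an interval $I$ is $|I|$.

The message $M$ is uniform on $\{1,\dots,K\}$. The erasure indicators $\theta_1,\theta_2,\dots$ are i.i.d.\ $\mathrm{Ber}(\epsilon)$ and independent of $M$. On input $X_i\in\{0,1\}$, the channel outputs $Y_i=X_i$ if $\theta_i=0$, and $Y_i={?}$ if $\theta_i=1$.

\begin{definition}
An $(n,K,(1,\infty))$ \emph{code} consists of encoding maps $X_i=f_i(M,Y^{i-1})$, $1\le i\le n$, and a decoding map $\Psi:\{0,1,?\}^n\to\{1,\dots,K\}$. For no message $m$ and sequence $y^i$ may both $f_i(m,y^{i-1})$ and $f_{i+1}(m,y^i)$ equal $1$.
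\end{definition}

The code has rate $\frac1n\log K$ and error probability $P_e^{(n)}=\Pr(\Psi(Y^n)\ne M)$. The \emph{feedback capacity} $C^{\mathrm{fb}}_\epsilon$ is the supremum of the limiting rates of code sequences with $P_e^{(n)}\to0$. In the \emph{non-causal} setting of \cite{SPK}, the map $f_i$ may also depend on $\theta_i$, and the corresponding capacity satisfies $C^{\mathrm{nc}}_\epsilon\ge C^{\mathrm{fb}}_\epsilon$. In both settings, $Y^i$ is a function of $(M,\theta^i)$ and contains no two adjacent ones.

As in \cite{SPK}, a \emph{zero-error scheme} has variable length. It stops at a time $\tau$ determined by the outputs received so far, its decision is always correct, and its rate is $\log K/\mathbb{E}[\tau]$.

For $\epsilon=1$ the output is constant, both capacities are zero, and \eqref{eq:capacity} below is read as zero. We assume from now on that $0\le\epsilon<1$.

\section{Main Results}\label{sec:main}
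The theorem for which we give a new proof is the following \cite[Theorem 1]{SPK}.

\begin{theorem}\label{theorem:main}
For the BEC with feedback and $(1,\infty)$-RLL inputs,
\begin{equation}\label{eq:capacity}
C^{\mathrm{fb}}_\epsilon=C\triangleq\max_{0\le q\le\frac12}\frac{H_b(q)}{q+\frac1{1-\epsilon}}.
\end{equation}
Moreover, there is an explicit zero-error scheme that achieves $C$.
\end{theorem}

Our scheme is Algorithm \ref{alg:scheme}, which conveys one of $K$ messages in at most $(\log K+2)/C$ channel uses on average. The statement in \cite{SPK} names a different scheme, and Appendix \ref{app:original} shows that the same analysis covers that one too.

The converse is proved in the following form, which contains \cite[Theorem 2]{SPK}.

\begin{theorem}\label{theorem:converse}
Let $R>C$. Every sequence of codes of rate at least $R$ has $P_e^{(n)}\to1$, even in the non-causal setting. Together with Theorem \ref{theorem:main}, this gives $C^{\mathrm{nc}}_\epsilon=C^{\mathrm{fb}}_\epsilon$.
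\end{theorem}

The maximization in \eqref{eq:capacity} enters the proofs only through the next lemma.

\begin{lemma}\label{lemma:parameter}
The equation $p=\bar p^{\,1+\be}$ has a root $p\in(\frac13,\frac12)$, and this root is the unique maximizer in \eqref{eq:capacity}. With $a\triangleq-\log\bar p\in(0,1)$,
\begin{equation}\label{eq:parameter}
C=\be a,\qquad -\log p=a+C.
\end{equation}
\end{lemma}

The equation for $p$ is the one in \cite[Lemma 1]{SPK}. A direct proof of Lemma \ref{lemma:parameter} takes a few lines and is given in Appendix \ref{app:parameter}. The symbols $p$ and $a$ keep these values throughout.

\section{The Weight of an Output Sequence}\label{sec:weight}
Call time $i$ \emph{forced} if $i\ge2$ and $Y_{i-1}=1$, and \emph{free} otherwise. At a forced time, the decoder knows in advance that the input is $0$. The \emph{weight} of $Y^n$ is
\begin{equation*}
W_n=\prod_{i\le n,\ i\text{ free}}w(Y_i),\qquad\text{where}\quad w(0)=\bar p,\quad w(1)=p,\quad w(?)=1,
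\end{equation*}
with $W_0=1$. The two lemmas of this section hold for every encoder, in either setting. An encoder of finite length is continued by sending zeros.

\begin{lemma}\label{lemma:identity}
Let $D_i=\ind{i\text{ is free}}\,(\epsilon-\theta_i)$. For all $n\ge1$,
\begin{equation}\label{eq:identity}
-\log W_n=C\big(n+\ind{Y_n=1}\big)+a\sum_{i=1}^nD_i .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:parameter}, $-\log w(Y_i)$ equals $0$, $a$ or $a+C$ when $Y_i$ is $?$, $0$ or $1$, respectively. Since $C=\be a$, the three cases can be written as
\begin{equation*}
-\log w(Y_i)=C\big(1+\ind{Y_i=1}\big)+a(\epsilon-\theta_i).
\end{equation*}
Sum over the free times $i\le n$. The term $1+\ind{Y_i=1}$ counts time $i$ together with the forced time that follows it, if there is one. Ones are received only at free times, so each of the times $1,\dots,n$ is counted once, and time $n+1$ is counted exactly when $Y_n=1$.
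\end{proof}

Thus, up to a boundary term, each channel use adds $C$ to $-\log W_n$, plus a noise term. The encoder cannot bias this noise, and this has two consequences.

\begin{lemma}\label{lemma:typical}
For all $n\ge1$ and $\delta>0$,
\begin{equation}\label{eq:typical}
\Pr\Big(2^{-n(C+\delta)}\le W_n\le2^{-n(C-\delta)}\Big)\ge1-\frac{3}{n\delta^2}.
\end{equation}
For all $K\ge2$, the time $\tau=\inf\{n:W_n\le1/K\}$ satisfies
\begin{equation}\label{eq:stopping}
\mathbb{E}[\tau]\le\frac{\log K+2}{C}.
\end{equation}
\end{lemma}
\begin{proof}
The pair $(M,\theta^{i-1})$ is independent of $\theta_i$. It determines $Y^{i-1}$, and hence also $D_1,\dots,D_{i-1}$, whether $i$ is free, and whether $i\le\tau$. Since $\mathbb{E}[\epsilon-\theta_i]=0$, we get
\begin{equation}\label{eq:orthogonal}
\mathbb{E}[D_jD_i]=0\quad(j<i),\qquad \mathbb{E}\big[\ind{i\le\tau}D_i\big]=0 .
\end{equation}
Also $\mathbb{E}[D_i^2]\le\epsilon\be\le\frac14$, so $\mathbb{E}\big[(\sum_{i\le n}D_i)^2\big]\le n/4$. From \eqref{eq:identity} and $C\le a<1$,
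\begin{equation*}
\mathbb{E}\big[(\log W_n+nC)^2\big]\le2C^2+2a^2\cdot\frac n4\le3n,
\end{equation*}
and Chebyshev's inequality gives \eqref{eq:typical}.

For \eqref{eq:stopping}, put $\sigma=\min\{\tau,n\}$. Then
\begin{equation*}
C\,\mathbb{E}[\sigma]\stackrel{(a)}{\le}\mathbb{E}[-\log W_\sigma]\stackrel{(b)}{\le}\log K+2,
\end{equation*}
where $(a)$ follows from \eqref{eq:identity} at time $\sigma$, because $\sum_{i\le\sigma}D_i=\sum_{i\le n}\ind{i\le\tau}D_i$ has mean zero by \eqref{eq:orthogonal}, and $(b)$ follows from $W_\sigma\ge pW_{\sigma-1}>p/K>1/(4K)$. Now let $n\to\infty$ and use monotone convergence.
\end{proof}

\section{A Capacity-Achieving Coding Scheme}\label{sec:scheme}
In this section we prove the achievability part of Theorem \ref{theorem:main}. Both terminals keep a real interval that contains the integer $M$. At each free time, the encoder signals whether $M$ lies in the fraction $p$ of the interval at one of its ends. The left end is used at odd times and the right end at even times, as specified in Algorithm \ref{alg:scheme}.

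\begin{algorithm}[h]
\caption{Encoding and Decoding Procedure}\label{alg:scheme}
\begin{algorithmic}
\State $I_0=(0,K]$
\For{$i=1,2,\dots$}
\State Write $I_{i-1}=(u,v]$, and let
$J_i=\begin{cases}
\emptyset&\text{if $i$ is forced,}\\
(u,\,u+p(v-u)]&\text{if $i$ is free and odd,}\\
(v-p(v-u),\,v]&\text{if $i$ is free and even.}
\end{cases}$
\State The encoder sends $X_i=\ind{M\in J_i}$.
\State Both terminals set
$I_i=\begin{cases}
J_i&\text{if }Y_i=1,\\
I_{i-1}\setminus J_i&\text{if }Y_i=0,\\
I_{i-1}&\text{if }Y_i={?}.
\end{cases}$
\State If $|I_i|\le1$, stop and declare the integer in $I_i$.
\EndFor
\end{algorithmic}
\end{algorithm}

For the analysis, we let the loop continue past the stopping instruction.

\begin{lemma}\label{lemma:scheme}
Algorithm \ref{alg:scheme} obeys the $(1,\infty)$-RLL constraint. For every $n$, the set $I_n$ is a half-open interval that contains $M$, and $|I_n|=KW_n$.
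\end{lemma}
\begin{proof}
The constraint holds if $J_i\cap J_{i+1}=\emptyset$ for every output sequence. If $Y_i=1$, then $J_{i+1}$ is empty. If $Y_i=0$, then $J_{i+1}\subseteq I_{i-1}\setminus J_i$. If $Y_i={?}$, then either $J_i$ is empty, or $J_i$ and $J_{i+1}$ lie at opposite ends of the same interval and are disjoint because $p<\frac12$.

Each update leaves a half-open interval that contains $M$. It multiplies the length by $w(Y_i)$ at a free time, and changes nothing at a forced time.
\end{proof}

\textbf{Rate Analysis:} A half-open interval of length at most $1$ contains at most one integer, so the decision is always correct. Since $|I_n|=KW_n$, the scheme stops at the time $\tau$ of Lemma \ref{lemma:typical}. By \eqref{eq:stopping}, its rate is at least $C\log K/(\log K+2)$, which tends to $C$ as $K\to\infty$.

To obtain a code of fixed length $n$, take $0<\delta<C$ and $K=\lfloor2^{n(C-\delta)}\rfloor$, run the loop for $n$ steps, and declare the smallest integer in $I_n$. An error requires $W_n>1/K\ge2^{-n(C-\delta)}$, so $P_e^{(n)}\le3/(n\delta^2)$ by \eqref{eq:typical}. Hence $C^{\mathrm{fb}}_\epsilon\ge C$.

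\section{Converse and Non-causal Capacity}\label{sec:converse}
We now prove Theorem \ref{theorem:converse}. The only further fact needed is that few sequences can have a large weight.

\begin{lemma}\label{lemma:sum}
Fix an erasure pattern $\theta^n$. The weights of the sequences in $\{0,1,?\}^n$ that have this pattern and contain no two adjacent ones sum to $1$.
\end{lemma}
\begin{proof}
Draw a sequence from left to right, with $?$ in each erased position, $0$ in each unerased position that immediately follows a $1$, and an independent $\mathrm{Ber}(p)$ bit everywhere else. The possible outcomes are the sequences in the statement, and the probability of each is its weight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:converse}]
Write $R=C+2\delta$, and take any code with $K\ge2^{nR}$. Let $\mathcal{A}(\theta^n)$ be the set of those sequences in Lemma \ref{lemma:sum} whose weight is at least $2^{-n(C+\delta)}$. By that lemma, it has at most $2^{n(C+\delta)}$ elements. Then
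\begin{align*}
1-P_e^{(n)}&\le\Pr\big(Y^n\notin\mathcal{A}(\theta^n)\big)+\Pr\big(M\in\Psi(\mathcal{A}(\theta^n))\big)\\
&\stackrel{(a)}{\le}\frac{3}{n\delta^2}+\frac{2^{n(C+\delta)}}{K}\\
&\le\frac{3}{n\delta^2}+2^{-n\delta},
\end{align*}
where $(a)$ uses \eqref{eq:typical} for the first term, and for the second the fact that $M$ is uniform and independent of $\theta^n$. The last expression tends to zero.
\end{proof}

Together with Section \ref{sec:scheme}, this gives
\begin{equation*}
C\le C^{\mathrm{fb}}_\epsilon\le C^{\mathrm{nc}}_\epsilon\le C,
\end{equation*}
and the proofs of Theorems \ref{theorem:main} and \ref{theorem:converse} are complete.

\section{Conclusions}\label{sec:conclusions}
The feedback capacity, a zero-error scheme that achieves it, and a strong converse were all obtained from the identity \eqref{eq:identity}. The weight decays at rate $C$ under every encoder, so a scheme is optimal as soon as its set of candidate messages shrinks in proportion to the weight.

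The identity also explains why knowledge of the current erasure does not help. Whether time $i$ is free has been settled before $\theta_i$ is revealed, so $D_i$ still has mean zero. This step is not available for an encoder that sees later erasures as well, and we make no claim about that model.

\appendices
\section{Proof of Lemma \ref{lemma:parameter}}\label{app:parameter}
\begin{proof}
Since $1<1+\be\le2$, the continuous function $x-(1-x)^{1+\be}$ is at most $\frac13-\frac49<0$ at $x=\frac13$, and is positive at $x=\frac12$. It therefore has a root $p\in(\frac13,\frac12)$, for which $0<a<1$ and $-\log p=(1+\be)a$. For every $q\in[0,1]$,
\begin{equation*}
H_b(q)\stackrel{(a)}{\le}-q\log p-\bar q\log\bar p=a(1+\be q)=\be a\Big(q+\frac1{\be}\Big),
\end{equation*}
where $(a)$ is the non-negativity of relative entropy, with equality if and only if $q=p$. Hence the maximum in \eqref{eq:capacity} is $\be a$, and it is attained only at $p$.
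\end{proof}

\section{Rate Analysis of the Original Scheme}\label{app:original}
This appendix shows that Algorithms 1 and 2 of \cite{SPK} also achieve $C$. Nothing above depends on it.

That scheme keeps a list of $k$ candidate messages, initially $k=K$, and works in rounds until one candidate is left. At the start of a round, the candidates are placed at the points $j/k$, $0\le j<k$. The encoder signals whether the message lies in $[1-p,1)$, then whether it lies in $[1-2p,1-p)$, and alternates between the two until a symbol is not erased. Candidates that disagree with this symbol are deleted, and a received $1$ is followed by the input $0$. The two intervals are disjoint, so the constraint holds. The true message is never deleted, so no error occurs.

\begin{lemma}
Let $k_n$ be the size of the list after $n$ channel uses. Then $k_n\le KW_n+1/p$.
\end{lemma}
\begin{proof}
The bound holds for $n=0$, and trivially once $k_n=1$. Erasures and forced times change neither side. Each of the two intervals contains between $pk-1$ and $pk+1$ candidates, so at any other time, by induction,
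\begin{equation*}
k_n\le w(Y_n)k_{n-1}+1\le KW_n+\frac{\bar p}{p}+1=KW_n+\frac1p .\qedhere
\end{equation*}
\end{proof}

At the time $\tau$ of Lemma \ref{lemma:typical} we thus have $k_\tau\le1+1/p<4$. It remains to separate at most three candidates.

For $\epsilon>0$, the scheme does this unaided. With probability $\epsilon\be$, a round begins with one erasure followed by an unerased symbol. Such a round shortens a list of size two or three, because $[1-2p,1-p)$ contains $\frac13$ and $\frac12$ but not $0$. On average, at most $2/(\epsilon\be)$ further rounds are therefore needed, and each has conditional mean length at most $1+1/\be$ given the past.

For $\epsilon=0$, a list of size two is never split, and the closing code of \cite[Appendix C]{SPK} is needed. It can be used for any $\epsilon$. After the pending forced zero, if there is one, the position of the message in the list is sent as two bits, each bit $b$ by repeating the pair $(b,0)$ until $b$ is received. This takes at most $1+4/\be$ channel uses on average.

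In either case, \eqref{eq:stopping} bounds the expected length by $(\log K)/C$ plus a constant that depends only on $\epsilon$. The scheme therefore achieves $C$ as $K\to\infty$.

\end{document}
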